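# Complete Equivalence Relations on Finitely Presented Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider classical ways of comparing finitely presented groups, under computable component-wise reducibility. We show that "every finite quotient of $G$ is a quotient of $H$" is a complete $\Pi^0_1$ preorder. Hence isomorphism of profinite completions is a complete $\Pi^0_1$ equivalence relation. The proof realises any uniformly computable family of sets, exactly, as the finite simple quotients of a computable family of presentations. One level higher, we show that commensurability of profinite completions and quasi-isometry are both complete for $\Sigma^0_2$ equivalence relations.

## 1 Introduction

> One face, one voice, one habit, and two persons,
> A natural perspective, that is and is not!
>
> William Shakespeare, *Twelfth Night*

A group theorist who cannot tell whether two groups are isomorphic has two standard ways of asking for less. One is to compare their finite quotients. The other is to compare their Cayley graphs from a great distance. The first leads to the study of profinite rigidity, the second to Gromov's programme of classification up to quasi-isometry.

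Ianovski [Ia] sought equivalence relations that are complete for a level of the arithmetical hierarchy and also natural to a mathematician. At $\Pi^0_1$ and $\Sigma^0_2$, his examples compare objects given by clocked Turing machines. We show that the two comparisons above are complete at exactly these levels. On finite presentations of groups:

1. Isomorphism of profinite completions is complete for $\Pi^0_1$ equivalence relations.
2. Commensurability of profinite completions is complete for $\Sigma^0_2$ equivalence relations.
3. Quasi-isometry is complete for $\Sigma^0_2$ equivalence relations.

The first two come with complete preorders. Thus any classification problem in which inequivalence is recursively enumerable can be translated, one object at a time, into the classification of groups by their finite quotients.

### 1.1 Outline

Section 2 fixes terminology and gives normal forms for preorders. Section 3 reviews earlier work. Section 4 constructs groups with prescribed finite quotients and treats $\Pi^0_1$. Section 5 treats $\Sigma^0_2$, and Section 6 concludes.

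## 2 Preliminaries

### 2.1 Notation and terminology

For binary relations on $\mathbb N$, write $E\le E'$ if some computable $f$ satisfies
$$xEy\iff f(x)E'f(y).$$
An equivalence relation or preorder is *complete* for a level if it lies in that level and every relation of the same kind in that level reduces to it.

Relations between finitely presented groups are regarded as relations between codes of finite presentations. We identify a set with its characteristic function, and write $\subseteq^*$ and $=^*$ for inclusion and equality up to finitely many elements.

The profinite completion of $G$ is $\widehat G$. Two profinite groups are *commensurable* if they have isomorphic open subgroups. For finitely generated groups we use two standard facts.

- The completions are isomorphic if and only if the groups have the same finite quotients [DFPR].
- $\widehat H$ maps onto $\widehat G$ if and only if every finite quotient of $G$ is a quotient of $H$. For this, apply König's lemma to the finite sets of epimorphisms from $H$ onto a cofinal chain of finite quotients of $G$.

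A *$K$-quasi-isometric embedding* satisfies
$$d(p,q)/K-K\le d(fp,fq)\le Kd(p,q)+K.$$
It is a *quasi-isometry* if some bounded neighbourhood of its image is the whole target.

### 2.2 Intuition

An undecidability proof builds a pair of objects for each question. A component-wise reduction must build one object for each $x$, and that object has to compare correctly with all the others.

The second demand is stronger. Relate $2e$ to $2e+1$ when the $e$th machine never halts, and relate no other distinct numbers. This equivalence relation is $\Pi^0_1$-complete as a set of pairs. Yet anything that reduces to it has only computable classes, so it is not complete in our sense.

Our groups must therefore record the set that a program computes, while the program itself leaves no trace in their finite quotients or in their large-scale geometry.

### 2.3 Basic results

**Lemma 2.1.** *Let $\preceq$ be a preorder.*

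*(a) If $\preceq$ is $\Pi^0_1$, there are uniformly computable sets $A_x$ with $x\preceq y\iff A_x\subseteq A_y$.*

*(b) If $\preceq$ is $\Sigma^0_2$, there are uniformly computable sets $A_x$ with $x\preceq y\iff A_x\subseteq^*A_y$.*

Part (a) is [CDSS, Proposition 3.1], and is also proved in [Ia]. Almost inclusion is treated in [IMNN, Section 4]. We include a direct proof of (b).

*Proof of (b).* Choose uniformly r.e. sets $W_{xy}$ that are finite exactly when $x\preceq y$. Let $\Delta_{k,t}$ be the directed graph on $[0,k]$ with an arrow $x\to y$ when at most $k$ elements have entered $W_{xy}$ by stage $t$. For fixed $k$ these graphs decrease with $t$.

Call $(k,t,z)$ a *test* if $z\le k$ and either $t=0$ or $\Delta_{k,t}\ne\Delta_{k,t-1}$. Each $k$ occurs in finitely many tests. Put the test into $A_x$ if $x$ is reachable from $z$ in $\Delta_{k,t}$, allowing the empty path.

If $x\preceq y$, then for all large $k$ the arrow $x\to y$ is present at every stage. So $A_x\setminus A_y$ is finite.

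If $x\not\preceq y$, take any $k\ge x$ and the least $t$ from which $\Delta_{k,t}$ is constant. Every remaining arrow belongs to $\preceq$, so $(k,t,x)\in A_x\setminus A_y$. ∎

## 3 Literature Review

### 3.1 Component-wise reductions

Ianovski [Ia] and Ianovski, Miller, Ng and Nies [IMNN] show that equality of quadratic time functions is complete for $\Pi^0_1$, and that polynomial time equivalence of exponential time sets is complete for $\Sigma^0_2$. They also show that $\Pi^0_n$ has no complete equivalence relation for $n\ge2$.

In group theory the neighbouring levels are known. Isomorphism of finitely presented groups is complete for $\Sigma^0_1$, by work of C. F. Miller [Mi]; see [NS]. Isomorphism of six-generator recursively presented groups is complete for $\Sigma^0_3$, by Andrews, Harrison-Trainor and Ho [AHH].

### 3.2 Finite quotients

The closest results are those of Bridson and Wilton, which build on Slobodskoi [Sl]. They show that triviality of the profinite completion is undecidable [BW1], and that isomorphism of completions is undecidable even for residually finite groups [BW2]. Their reductions concern one class, or one pair, at a time.

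Kassabov and Nikolov [KN] realise Cartesian products of finite simple groups as completions of finitely *generated* groups. We follow their idea of passing from rings to groups through elementary matrices. Our ring is built on a truncated form of the Toeplitz–Cuntz relations. The use of finite models to represent finite computations goes back to Trakhtenbrot.

### 3.3 Quasi-isometry

Quasi-isometry of finitely presented groups is undecidable [ALM, Lemma 6.1]. Thomas [Th] studies its Borel complexity for finitely generated groups.

Our upper bound is an effective version of Cohen's description of quasi-isometries by local rules [Co]. The lower bound uses three familiar devices: Brooks's counting functions [Br], Bowditch's widely separated scales [Bo], and coarse separation in trees of spaces, as in [MSW].

## 4 The case of $\Pi^0_1$

The main work of this section is the following realisation theorem.

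**Theorem 4.1.** *Let $(A_x)$ be uniformly computable. There are integers $5\le k_0<k_1<\cdots$ and a computable sequence of finite presentations $G_x$ such that*
$$\widehat{G_x}\cong\prod_{n\in A_x}\mathrm{SL}_{k_n}(\mathbb F_2).$$

We first construct a finitely presented ring all of whose finite modules are known.

### 4.1 A ring with few finite modules

Take a Turing machine with cells $1,2,\dots$ that starts on a blank tape and runs for ever. For each $n$ in turn it writes the bits $A_0(n),\dots,A_n(n)$ in cells $2,\dots,n+2$. It then visits cell 1, which holds a fixed symbol, in a signalling state used at no other time.

Let $\omega_N$ describe the first $N$ cells at time $N-1$, with the state recorded at the position of the head. These are words over a finite alphabet $\Sigma$, which contains $0$, $1$, a blank $\square$ and a boundary symbol $\vdash$. Put $m=|\Sigma|$. The words have two properties.

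- There is a function $\varphi:\Sigma^3\to\Sigma$ such that the $i$th letter of $\omega_{N+1}$ is $\varphi(c_{i-1},c_i,c_{i+1})$. Here $\omega_N=c_1\cdots c_N$, $c_0={\vdash}$, and $c_i=\square$ for $i>N$.
- The word $\omega_N$ begins with the signalling letter $\star$ exactly for $N$ in a computable sequence $N_0<N_1<\cdots$. For $x\le n$, letter $x+2$ of $\omega_{N_n}$ is $A_x(n)$.

Let $M_N$ be the $\mathbb F_2$-vector space with basis the words of length at most $N$. Longer words are read as zero. It carries the following operators:

- $L_a$ prefixes the letter $a$.
- $D_a$ deletes an initial $a$, and kills words that do not begin with $a$.
- $e$ projects onto the words of length $N$.
- $\sigma$ moves the last letter to the front and fixes the empty word. Its inverse is $\bar\sigma$.

We use the abbreviations
$$E_{ab}=L_aD_b,\qquad p=1-\sum_aE_{aa},\qquad \Phi(Y)=\sum_aL_aYD_a,$$
$$q=\sum_aE_{a0}\,[E_{01},\sigma E_{10}\bar\sigma]\,E_{0a},\qquad \tau=p+\Phi(p)+\sum_{a,b}E_{ab}\Phi(E_{ba}),$$
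where $[Y,Z]=YZ-ZY$.

**Definition 4.2.** Let $R$ be the unital $\mathbb F_2$-algebra with generators $L_a,D_a,e,\sigma,\bar\sigma,T_{ca},W$, for $a,c\in\Sigma$, and the following relations.

1. $e^2=e$, $\;L_ae=eD_a=0$, and $D_aL_b=\delta_{ab}(1-e)$.
2. $\sigma\bar\sigma=\bar\sigma\sigma=1$, and $e$ commutes with $\sigma$ and with every $E_{ab}$.
3. $\Phi(E_{ab})=\sigma E_{ab}\bar\sigma-E_{ab}q$.
4. $\tau^2=1$ and $\sigma=\tau(p+\Phi(\sigma))$.
5. $T_{ca}=L_{\varphi(c,a,\square)}L_{\varphi(a,\square,\square)}\,p+\sum_bL_{\varphi(c,a,b)}T_{ab}D_b$.
6. $W=L_{\omega_1}p+TW$, where $T=\sum_aT_{\vdash a}D_a$.

Let us verify that each $M_N$ is an $R$-module. Relations 1 and 2 are immediate.

The operator $p$ projects onto the empty word, $E_{ab}$ acts on the first letter, and $\Phi(E_{ab})$ acts on the second. The operator $\sigma E_{ab}\bar\sigma$ acts on the second letter of words of length at least two, and as $E_{ab}$ on words of length one. Hence $q$ projects onto length one, and relation 3 holds.

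The operator $\tau$ exchanges the first two letters and fixes shorter words. This gives relation 4.

Relation 5 defines $T_{ca}$ by recursion on length. The resulting $T$ raises length by one and sends $\omega_j$ to $\omega_{j+1}$. As $T$ is nilpotent, relation 6 has a unique solution $W$. It sends the empty word to $\omega_1+\dots+\omega_N$ and kills all other words.

**Lemma 4.3.** *Every finite $R$-module is a direct sum of modules $M_N$.*

*Proof.* Let $M$ be a finite module, and regard the generators as operators on it. We will recover both the length of a word and its distance from the maximal length.

Let $\mathcal A$ be the unital algebra of operators generated by $\sigma$ and the $E_{ab}$. It contains $\bar\sigma$, since $\sigma$ has finite order. By relation 2 it commutes with $e$. Relation 1 now gives, for $Y\in\mathcal A$,
$$E_{ab}L_c=\delta_{bc}L_a,\quad D_cE_{ab}=\delta_{ca}D_b,\quad \Phi(Y)L_a=L_aY,\quad D_a\Phi(Y)=YD_a.\tag{4.1}$$
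So the $E_{ab}$ are matrix units and $pL_a=D_ap=0$. Moreover $\Phi$ is multiplicative on $\mathcal A$, and $\Phi(\mathcal A)$ commutes with the $E_{ab}$.

We have $\Phi(1)=1-p\in\mathcal A$, and relation 3 puts each $\Phi(E_{ab})$ in $\mathcal A$. Hence $\tau\in\mathcal A$, and relation 4 gives $\Phi(\sigma)=\tau\sigma-p\in\mathcal A$. Therefore $\Phi(\mathcal A)\subseteq\mathcal A$.

*Length.* The $\Phi^k(1)$ are decreasing idempotents. The products
$$E_{a_1b_1}\Phi(E_{a_2b_2})\cdots\Phi^{k-1}(E_{a_kb_k})$$
form a system of $m^k\times m^k$ matrix units with diagonal sum $\Phi^k(1)$. The rank of $\Phi^k(1)$ is thus divisible by $m^k$, so it is zero for large $k$.

It follows that the $p_j=\Phi^j(p)=\Phi^j(1)-\Phi^{j+1}(1)$ are orthogonal idempotents in $\mathcal A$ with sum 1. Also $L_0^k=\Phi^k(1)L_0^k=0$ for large $k$.

*Distance from the maximal length.* For an operator $X$ commuting with $\mathcal A$, put $X'=D_0XL_0$. Since $L_a=E_{a0}L_0$ and $D_a=D_0E_{0a}$, we have
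$$XL_a=L_aX',\qquad D_aX=X'D_a.\tag{4.2}$$
For $Y\in\mathcal A$, equation (4.1) gives
$$X'Y=D_0X\Phi(Y)L_0=D_0\Phi(Y)XL_0=YX'.$$
So $X\mapsto X'$ maps the commutant of $\mathcal A$ into itself. It is multiplicative by (4.2), and $1'=1-e$.

Put $e_0=e$ and $e_{i+1}=e_i'$. The $D_0^iL_0^i$ are decreasing idempotents, eventually zero, and
$$e_i=D_0^iL_0^i-D_0^{i+1}L_0^{i+1}.$$
Thus the $e_i$ are orthogonal idempotents with sum 1, and they commute with the $p_j$.

*Decomposition.* Put $c_N=\sum_{i+j=N}e_ip_j$. These are orthogonal idempotents with sum 1. By (4.1) and (4.2),
$$c_NL_a=L_a(c_N-ep_N)=L_ac_N,\qquad D_ac_N=(c_N-ep_N)D_a=c_ND_a.$$
On $c_NM$ we have $e=p_N$, and $p_j=0$ for $j>N$. For $j<N$, the maps $(L_a)$ and $(D_a)$ are therefore mutually inverse between $(p_jc_NM)^m$ and $p_{j+1}c_NM$. Hence, for the operators $L_a,D_a,e$, the space $c_NM$ is a direct sum of $\dim p_0c_NM$ copies of $M_N$.

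The remaining generators are forced. The operator $\tau$ is a polynomial in the $L_a$ and $D_a$, so relations 4 and 5 determine $\sigma$ and the $T_{ca}$ by induction on length. Relations 2 and 6 then determine $\bar\sigma$ and $W$. They must agree with the standard operators. ∎

**Lemma 4.4.** *The ideals of finite index in $R$ are exactly the kernels of the maps*
$$R\longrightarrow\prod_{N\in J}\mathrm{End}(M_N),\qquad J\subseteq\mathbb N\text{ finite},$$
*and these maps are onto. From $x$ we can compute an element $\rho_x\in R$ that annihilates $M_N$ exactly when $N\in S_x=\{N_n\mid n\in A_x\}$.*

*Proof.* Every matrix unit on $M_N$ is a product of operators $L_a$, then $p$, then operators $D_a$. So $R$ maps onto $\mathrm{End}(M_N)$. These simple rings have different sizes, so the Chinese remainder theorem gives surjectivity onto finite products. An ideal $I$ of finite index is the annihilator of the finite module $R/I$, and Lemma 4.3 shows that it has the stated form.

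The operator $\Pi_x=E_{\star\star}\Phi^{x+1}(E_{11})$ projects onto the words that begin with $\star$ and have 1 in place $x+2$. Put
$$\rho_x=\Phi^{N_x}(1)\,(1-\Pi_x)\,eW+\sum_{N<N_x,\ N\notin S_x}e\,\Phi^N(p).$$

If $N<N_x$, the first term vanishes on $M_N$, and the sum vanishes exactly when $N\in S_x$.

If $N\ge N_x$, the sum vanishes. The first term sends the empty word to $(1-\Pi_x)\omega_N$ and kills the other words. By the choice of machine, this is zero exactly when $N\in S_x$. ∎

### 4.2 From rings to groups

For a unital ring $B$, the Steinberg group $\mathrm{St}_5(B)$ has generators $u_{ij}(b)$, for $b\in B$ and distinct $i,j\in[1,5]$. Its relations are
$$u_{ij}(b)u_{ij}(b')=u_{ij}(b+b'),$$
$$[u_{ij}(b),u_{jl}(b')]=u_{il}(bb')\quad(i\ne l),\qquad [u_{ij}(b),u_{kl}(b')]=1\quad(i\ne l,\ j\ne k).$$
It maps onto the group $\mathrm E_5(B)$ generated by the elementary matrices. We use two published results.

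- If $B$ is a finitely presented ring, then $\mathrm{St}_5(B)$ is finitely presented (Krstić and McCool [KM]).
- If $B$ has stable rank one, the kernel of $\mathrm{St}_5(B)\to\mathrm E_5(B)$ injects into $K_2(B)$ (van der Kallen [vdK]).

A finite product $B=\prod_i\mathrm{Mat}_{d_i}(\mathbb F_2)$ has stable rank one. Also $K_2(B)=0$, because $K_2$ respects finite products and Morita equivalence and vanishes on finite fields [We, Chapter III]. For such $B$ we obtain
$$\mathrm{St}_5(B)\cong\mathrm E_5(B)=\prod_i\mathrm{SL}_{5d_i}(\mathbb F_2).\tag{4.3}$$

*Proof of Theorem 4.1.* Fix a finite presentation of $\mathrm{St}_5(R)$ on the generators $u_{ij}(g)$, where $g$ is 1 or a generator of $R$. The Steinberg relations let us compute a word for $u_{ij}(\rho_x)$. Obtain $G_x$ by adding these twenty words as relators. Put $k_n=5\dim M_{N_n}$.

Let $f$ be a homomorphism from $G_x$ to a finite group, and let
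$$I=\{b\in R\mid f(u_{ij}(b))=1\text{ for all }i\ne j\}.$$
This is an additive subgroup of finite index. It is a two-sided ideal by the commutator relation, and it contains $\rho_x$. The map $f$ factors through $\mathrm{St}_5(R/I)$. By Lemma 4.4 and (4.3), it factors through the natural map
$$G_x\longrightarrow\prod_{n\in J}\mathrm{SL}_{k_n}(\mathbb F_2)$$
for some finite $J\subseteq A_x$.

Conversely, this map is defined and onto for every such $J$. These maps are compatible, and their inverse limit is the stated product. ∎

### 4.3 A complete preorder

**Theorem 4.5.** *On finitely presented groups, "every finite quotient of $G$ is a quotient of $H$" is complete for $\Pi^0_1$ preorders.*

*Proof.* Whether a given finite group is a quotient of a finitely presented group can be decided by trying all images of the generators. So the relation is $\Pi^0_1$.

Given a $\Pi^0_1$ preorder $\preceq$, take $A_x$ from Lemma 2.1(a) and $G_x$ from Theorem 4.1. The groups $\mathrm{SL}_{k_n}(\mathbb F_2)$ are non-abelian, simple and pairwise non-isomorphic. The finite quotients of $G_x$ are therefore exactly their products over finite subsets of $A_x$. All of these are quotients of $G_y$ if and only if $A_x\subseteq A_y$, that is, $x\preceq y$. ∎

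**Corollary 4.6.** *Isomorphism of profinite completions of finitely presented groups is complete for $\Pi^0_1$ equivalence relations.*

*Proof.* It is the symmetric fragment of the preorder in Theorem 4.5. A reduction of an equivalence relation to a preorder is also a reduction to its symmetric fragment. ∎

## 5 The case of $\Sigma^0_2$

### 5.1 $\Sigma^0_2$ and Commensurability of Completions

Write $G\preceq_vH$ if an open subgroup of $\widehat H$ maps continuously onto an open subgroup of $\widehat G$. This is a preorder, since such maps can be restricted to smaller open subgroups and then composed.

**Theorem 5.1.** *On finitely presented groups, $\preceq_v$ is complete for $\Sigma^0_2$ preorders, and commensurability of profinite completions is complete for $\Sigma^0_2$ equivalence relations.*

*Proof.* The open subgroups of $\widehat G$ are the completions of the finite index subgroups of $G$. Presentations of these subgroups can be listed by the Reidemeister–Schreier method. Each relation thus asserts the existence of two subgroups satisfying a $\Pi^0_1$ condition, and so is $\Sigma^0_2$.

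Take $A_x$ from Lemma 2.1(b) and $G_x$ from Theorem 4.1. If $A_x\subseteq^*A_y$, then $G_x\preceq_vG_y$. If $A_x=^*A_y$, the completions are commensurable.

For the converses, an open subgroup of $\widehat{G_x}$ is the product of a finite group with all but finitely many of the simple factors. So the set of $n$ for which it maps onto $\mathrm{SL}_{k_n}(\mathbb F_2)$ is almost equal to $A_x$. Hence $G_x\preceq_vG_y$ implies $A_x\subseteq^*A_y$, and commensurability implies $A_x=^*A_y$. ∎

### 5.2 $\Sigma^0_2$ and Quasi-isometry

**Theorem 5.2.** *Quasi-isometry of finitely presented groups is complete for $\Sigma^0_2$ equivalence relations.*

This subsection is independent of Section 4, and we reuse some letters. We begin with the upper bound, which needs an argument because word metrics need not be computable.

**Lemma 5.3.** *Quasi-isometry of finitely presented groups is $\Sigma^0_2$.*

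*Proof.* Present $G$ and $G'$ on symmetric generating sets $S$ and $S'$, and include the words $ss^{-1}$ among the relators.

A *$(K,M)$-scheme* assigns to each word $w$ over $S$ a word $\varepsilon(w)$ over $S$, and words $\delta(w,s)$ over $S'$ for $s\in S$. All have length at most $K$. It includes similar data $\varepsilon',\delta'$ with the groups exchanged. Put
$$\delta(w,s_1s_2\cdots)=\delta(w,s_1)\,\delta(ws_1,s_2)\cdots,\qquad f(w)=\delta(\varnothing,w),$$
and define $f'$ likewise. We require the following conditions, together with those obtained by exchanging the groups.

1. The word $\varepsilon(\varnothing)$ is empty, and words equal in $G$ receive identical data.
2. $\delta(w,r)=1$ in $G'$ for each relator $r$ of $G$.
3. $\varepsilon(w)\,\delta'(f(w),\delta(w,s))=s\,\varepsilon(ws)$ in $G$.

The equalities in 2 and 3 must appear within $M$ steps of the enumerations of the word problems.

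By 1 and 2, $f$ and $f'$ induce $K$-Lipschitz maps between the groups. By 3 and induction, $f'f(w)=w\varepsilon(w)$ in $G$, and symmetrically in $G'$. So a scheme gives a quasi-isometry.

Conversely, take a quasi-isometry and a quasi-inverse, both adjusted to fix 1. They supply data of bounded length satisfying 1–3. Only finitely many distinct equalities occur in 2 and 3, so some $M$ suffices.

For fixed $K$ and $M$, each label has finitely many possible values. Every violation involves finitely many labels, and the violations can be enumerated. By König's lemma, the existence of a $(K,M)$-scheme is uniformly $\Pi^0_1$. Quantifying over $K$ and $M$ gives $\Sigma^0_2$. ∎

For the lower bound, fix uniformly computable sets $A_1,A_2,\dots$ and put $A_0=\mathbb N$. We construct groups $\Gamma_x$, for $x\ge1$, such that $\Gamma_x$ and $\Gamma_y$ are quasi-isometric exactly when $A_x=^*A_y$. By Lemma 2.1(b), this is enough.

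The groups will contain flats of dimensions three and four. At the $n$th of a sparse sequence of scales, flats of different dimensions run alongside each other exactly when $n\notin A_x$.

#### 5.2.1 The construction

Let $F$ be free on $a,b$, and put $b_i=a^iba^{-i}$. Our first lemma lets a single finite quotient of $F$ record the whole of $A_x$.

**Lemma 5.4.** *There is a computable sequence $(j_n)$ with $j_0\ge2$ and $j_{n+1}\ge j_n^2$, and there are functions $\beta_x:F\to\{0,1\}$, such that for $r_n=[b_0,b_{j_n}]$,*
$$\beta_x(fr_n)\equiv\beta_x(f)+A_x(n)\pmod2\qquad\text{for all }f,x,n.$$
*Each $\beta_x$ factors through a finite quotient of $F$. The quotient and the function are computable from $x$.*

*Proof.* Choose $m_0,j_0,m_1,j_1,\dots$ in turn. Let $m_x$ be a new odd prime, greater than twice every earlier $j_n$. By the Chinese remainder theorem, choose $j_n$ sufficiently large with $j_n\equiv A_x(n)\pmod{m_x}$ for all $x\le n$.

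Put $J_x=\{1\}\cup\{j_n\mid n<x,\ n\in A_x\}\subseteq\mathbb Z/m_x$. This set is disjoint from $-J_x$ and omits 0. Considering $n<x$ and $n\ge x$ separately, we see that $j_n\in J_x\cup-J_x$ exactly when $n\in A_x$.

Let $U$ have $\mathbb F_2$-basis $(\epsilon_i)_{i\in\mathbb Z/m_x}$. Define a bilinear form by $\langle\epsilon_i,\epsilon_j\rangle=1$ exactly when $j-i\in J_x$. Make $U\times\mathbb F_2$ a group by
$$(u,c)(u',c')=(u+u',\,c+c'+\langle u,u'\rangle),$$
and form its semidirect product with the cyclic shift of the basis.

Send $a$ to the shift and $b$ to $(\epsilon_0,0)$. Then $r_n$ maps to the central element $(0,A_x(n))$. Let $\beta_x$ be the $\mathbb F_2$-coordinate. ∎

Next we build a tree in which $r_n$ governs overlaps of length $\ell_n=j_n^3$. In $\Lambda=F\times F(c,d)$, where $F(c,d)$ is free, put
$$\lambda_{n,i}=\bigl(r_n,\ c^{\kappa(n,i)}dc^{-\kappa(n,i)}\bigr),\qquad 0\le i\le\ell_n.$$
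Here $\kappa$ is a computable injection into $\mathbb Z$ with $\kappa(n,0)=-2n-1$ and $\kappa(n,\ell_n)=-2n-2$. The second coordinates show that the $\lambda_{n,i}$ form a free basis of the subgroup they generate. Both $\lambda_{n,0}$ and $\lambda_{n,\ell_n}$ have length $O(j_n)$.

Amalgamate $\Lambda$ with a copy $\bar\Lambda$ by the relations $\bar\lambda_{n,i}=\lambda_{n,i+1}$ for $i<\ell_n$. The resulting group $B$ is finitely generated and recursively presented. The first-coordinate projections of the two factors agree on the amalgamated subgroup, and so define $\pi:B\to F$.

By Higman's theorem [Hi], there is an embedding $\iota$ of $B$ in a finitely presented group $P_0$. Regard $B$ as a subgroup of $P=P_0\times F$ through $(\iota,\pi)$, and extend $\pi$ to $P$ as the second projection. The HNN extension
$$H=\langle P,s\mid s^{-1}\lambda s=\bar\lambda\ \ (\lambda\in\Lambda)\rangle$$
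is finitely presented, since $\Lambda$ is finitely generated. Extend $\pi$ by $\pi(s)=1$. Define the *height* $h:H\to\mathbb Z$ by $h(P)=0$ and $h(s)=1$.

The Bass–Serre tree $\mathcal T$ has an edge $g\Lambda$ from $gP$ to $gsP$, along which height rises by one. The edges $s^i\Lambda$ form a line $\alpha$.

**Lemma 5.5.** *If $g\alpha$ and $g'\alpha$ share at least $k+1$ edges, where $k\ge1$, then $\pi(g^{-1}g')\in\langle r_n\mid\ell_n\ge k\rangle$.*

*Proof.* Multiplying $g$ and $g'$ on the right by powers of $s$, we may assume that $\lambda=g^{-1}g'$ fixes the edges $\Lambda,s\Lambda,\dots,s^k\Lambda$. We show by induction on $k$ that
$$\lambda\in\langle\lambda_{n,i}\mid i+k\le\ell_n\rangle.$$

Fixing the first two edges gives $\lambda\in\Lambda$ and $\bar\lambda=s^{-1}\lambda s\in\Lambda\cap\bar\Lambda$. This intersection is the amalgamated subgroup. So $\lambda$ is a word in the $\lambda_{n,i}$ with $i<\ell_n$, which proves the case $k=1$.

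Conjugation by $s$ raises each index $i$ in this word by one. For $k>1$, apply the inductive hypothesis to $s^{-1}\lambda s$ and use uniqueness of reduced words. Finally apply $\pi$. ∎

Let $\langle t,z\rangle\cong\mathbb Z^2$, and put
$$V=(\langle t,z\rangle\rtimes H)\times\mathbb Z^3,\qquad gzg^{-1}=z,\quad gtg^{-1}=tz^{2h(g)}\quad(g\in H).$$
In particular,
$$s^iz^{2i}=t^{-1}s^it.\tag{5.1}$$
Generate $V$ by $s,sz,t,z$, a basis of $\mathbb Z^3$, and a finite generating set of $P$. Pull back $\pi$, $h$ and the action on $\mathcal T$ along $V\to H$. Write $\beta_x(v)$ for $\beta_x(\pi(v))$.

The *$x$-line* through $v\in V$ is
$$i\mapsto v(sz^{\beta_x(v)})^i,\qquad i\in\mathbb Z.$$
Since $\pi$ is constant along it, the $x$-lines partition $V$. The *type* of this line is $3+\beta_0(v)$.

Let $V_x$ be the kernel of the map from $V$ to the product of the finite quotients for $\beta_0$ and $\beta_x$. It preserves the $x$-lines and their types. Choose coset representatives $v_1,\dots,v_r$. The lines through them represent the orbits of $V_x$ on lines. The stabiliser of the line through $v_j$ is generated by $u_j=v_jsz^{\beta_x(v_j)}v_j^{-1}$.

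Obtain $\Gamma_x$ from $V_x$ by amalgamating, for each $j$, a group $\mathbb Z^{3+\beta_0(v_j)}$ whose first basis vector is identified with $u_j$. A finite presentation of $\Gamma_x$ is computable from $x$, by the Reidemeister–Schreier method.

We use the following tree of spaces $X_x$ for this amalgam.

1. Begin with the Cayley graph of $V$.
2. For each $x$-line $L$ of type $d$, take a *flat* $\mathbb Z^d$. Join the $i$th point of $L$ to the $i$th point of the first axis by an edge, for every $i$. Call this set of edges a *strip*.
3. For every other line of the flat parallel to that axis, take a new copy of $V$, and join its copy of $L$ to that line in the same way.
4. Repeat with the unused $x$-lines of each new copy.

The group $\Gamma_x$ acts freely on the vertices of $X_x$ with finitely many orbits, so the two are quasi-isometric. We call the flats and the copies of $V$ *pieces*. Pieces and strips form a tree.

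Height extends to a 1-Lipschitz function on $X_x$ that is constant across each edge of a strip. So the lines are geodesics. Moreover, $X_x$ retracts onto any piece without increasing distances: send each branch to its attaching line, preserving height. Hence the pieces are isometrically embedded.

#### 5.2.2 Finitely many differences

**Lemma 5.6.** *If $A_x=^*A_y$, then $X_x$ and $X_y$ are quasi-isometric.*

*Proof.* Choose $k\ge1$ such that $A_x(n)=A_y(n)$ whenever $\ell_n\ge k$. Let $\zeta\in\{0,1\}$ be $\beta_x+\beta_y$ reduced modulo 2. By Lemmas 5.4 and 5.5, $\zeta(g)=\zeta(g')$ whenever $g\alpha$ and $g'\alpha$ share $k+1$ edges.

We can therefore assign weights to the directed segments of length $k+1$ in $\mathcal T$. A segment has weight $\zeta(g)$ if it runs up $g\alpha$, weight $-\zeta(g)$ if it runs down $g\alpha$, and weight 0 if it lies on no such line. For a vertex $w$, let $\Psi(w)$ be the total weight of the subsegments of the geodesic from $P$ to $w$.

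The function $\Psi$ is 1-Lipschitz. For each $g\in H$ there is an integer $c_g$ with
$$|\Psi(gs^iP)-\zeta(g)i-c_g|\le2k\qquad\text{for all }i.\tag{5.2}$$
Indeed, the geodesics to these vertices all enter $g\alpha$ at one point. The segments before that point contribute a constant, and at most $k$ segments straddle it. The number after it differs by at most $k$ from the distance travelled along $g\alpha$.

Define $\Theta(v)=vz^{\Psi(vP)}$. Since $z$ is central and acts trivially on $\mathcal T$, this is a bi-Lipschitz bijection of $V$.

Suppose $v$ lies over $g\in H$. By (5.2), $\Theta$ sends the $i$th point of the $x$-line through $v$ to within $2k$ of
$$vz^{c_g}s^iz^{(\beta_x(g)+\zeta(g))i}.$$
There are two cases.

- If $(\beta_x(g),\beta_y(g))\ne(1,0)$, then $\beta_x(g)+\zeta(g)=\beta_y(g)$. The displayed point is the $i$th point of the $y$-line through $vz^{c_g}$.
- Otherwise $\beta_x(g)+\zeta(g)=2$. By (5.1), the displayed point is adjacent to the $i$th point of the $y$-line through $vz^{c_g}t^{-1}$.

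Fix one $g$ in each coset $g\langle s\rangle$. The lines of either family over that coset are indexed by the fibre of $V\to H$ over $g$, and our assignment permutes this fibre. So we have a type-preserving bijection $L\mapsto L'$ from $x$-lines to $y$-lines, which $\Theta$ follows to within $2k+1$.

Now map $X_x$ to $X_y$ inductively. Use $\Theta$ on the initial copy of $V$. Send the flat at $L$ isometrically to the flat at $L'$, matching the parameters of the two lines. Use $\Theta$ again on each further copy attached to that flat, and continue.

The result is a bijection of vertex sets. Both it and its inverse send adjacent vertices to vertices a uniformly bounded distance apart. ∎

#### 5.2.3 Infinitely many differences

**Lemma 5.7.** *A quasi-isometry $X_x\to X_y$ sends each flat to within uniformly bounded Hausdorff distance of a flat of the same dimension.*

*Proof.* First let $f:\mathbb Z^d\to X_y$ be a $K$-quasi-isometric embedding, where $d\in\{3,4\}$. We show that its image lies in a neighbourhood of one piece, with radius depending only on $K$ and $X_y$.

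A strip divides $X_y$ into two sides, and so divides $\mathbb Z^d$ into two sets. An edge between these sets maps close to the strip. Lines are geodesics, $X_y$ has bounded degree, and the fibres of $f$ have bounded size. So a cube of side $\rho$ contains $O(\rho)$ such edges.

The edge expansion of that cube is at least a constant times $1/\rho$. Hence one of the two sets occupies only $O(\rho^2)$ of its $\rho^d$ points. The constants do not depend on the strip.

For $\rho$ beyond a uniform $\rho_0$, nested cubes of sides $\rho$ and $\rho+1$ therefore have the same majority side. Any two cubes lie in a larger one, so all large cubes agree. Call their majority side *heavy* and the other side *light*. Every point lies in a cube of side $\rho_0$, so every image point on the light side is uniformly close to the strip.

Start at the piece containing $f(0)$, and keep crossing strips from the light side to the heavy side. The point $f(0)$ is on the light side of every strip crossed, so this process stops, at a piece $Y$. Every image point outside $Y$ is on the light side of a strip adjacent to $Y$. It is thus uniformly close to $Y$, as claimed.

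The piece $Y$ is unique. Bounded neighbourhoods of two different pieces meet within a bounded neighbourhood of a line, and that cannot contain a quasi-isometric copy of $\mathbb Z^3$.

Now take a quasi-isometry $X_x\to X_y$. A copy of $V$ is a union of isometrically embedded cosets of the central factor $\mathbb Z^3$, any two at finite Hausdorff distance. By uniqueness, their images all lie near the same piece. So every piece maps uniformly close to a unique piece.

The same holds for a quasi-inverse, and uniqueness makes the two assignments mutually inverse. Each piece therefore maps to within uniformly bounded Hausdorff distance of a piece quasi-isometric to it. The groups $\mathbb Z^3$, $\mathbb Z^4$ and $V$ have different growth, so the kind of piece is preserved. ∎

Let $O_x(D)$ be the supremum of the diameters of the sets
$$\{p\in X_x\mid d(p,Y)\le D\text{ and }d(p,Y')\le D\},$$
over flats $Y$ of dimension three and $Y'$ of dimension four. If $X_x$ and $X_y$ are quasi-isometric, Lemma 5.7 gives a $K$ with
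$$O_x(D)\le K\,O_y(KD+K)+K\qquad\text{for all }D.\tag{5.3}$$

**Lemma 5.8.** *There is a constant $C$ such that for all $n\ge1$:*

*(a) if $n\notin A_x$, then $O_x(Cj_n)\ge\ell_n$;*

*(b) if $n\in A_x$ and $1\le D<j_{n+1}/C$, then $O_x(D)\le C(\ell_{n-1}+D^2)$.*

*Proof.* (a) By Lemma 5.4, the $x$-lines through $1$ and $\lambda_{n,0}$ have different types and the same value of $\beta_x$. Their points with parameter 0 differ by $\lambda_{n,0}$. Their points with parameter $\ell_n$ differ by
$$s^{-\ell_n}\lambda_{n,0}s^{\ell_n}=\lambda_{n,\ell_n}.$$
Both elements have length $O(j_n)$. So two points at distance $\ell_n$ lie within $O(j_n)$ of both attached flats.

(b) Let $p$ and $q$ be within $D$ of both $Y$ and $Y'$. In the tree of pieces, the path from $Y$ to $Y'$ passes through a copy of $V$ between flats of different dimensions. Let $L$ and $L'$ be their attaching lines in that copy. Every path from $Y$ to $Y'$ meets both lines, so $p$ and $q$ are within $D$ of both.

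Choose $v\in L$ and $v'\in L'$ within $D$ of $p$. Put $\beta=\beta_x(v)$ and $\beta'=\beta_x(v')$. Choose points $v(sz^\beta)^m$ and $v'(sz^{\beta'})^{m'}$ within $D$ of $q$. Exchanging $p$ and $q$ if necessary, assume $m\ge0$. Then $d(p,q)\le m+2D$, so it suffices to bound $m$.

Comparing heights gives $|m-m'|\le4D$. Hence the elements
$$g=v^{-1}v',\qquad \tilde g=s^{-m}gs^mz^{(\beta'-\beta)m}$$
have lengths at most $2D$ and $6D$ respectively. In $\mathcal T$, the lines $v\alpha$ and $v'\alpha$ thus contain segments of length $m$ whose corresponding endpoints are within $2D$ and $6D$. They share at least $m-8D$ edges.

If $m<\ell_{n-1}+8D+2$, we are done. Otherwise Lemma 5.5 gives $\pi(g)\in\langle r_i\mid i\ge n\rangle$.

For $C$ large, $\pi(g)$ has length less than $j_{n+1}$ in $F$. Its expression in the free basis $(b_i)$ then involves only indices with $|i|<j_{n+1}$. The retraction killing the $b_i$ with $i\ge j_{n+1}$ fixes $\pi(g)$ and $r_n$, and kills every later $r_i$. So $\pi(g)$ is a power of $r_n$.

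The lines have different types and $A_0=\mathbb N$, so the exponent is odd. Since $n\in A_x$, Lemma 5.4 gives $\beta'\ne\beta$.

Write elements of $V$ in the form $z^\gamma t^\delta w$, with $w\in H\times\mathbb Z^3$. An element of length at most $R$, where $R\ge1$, has $|\gamma|\le2R^2$, because each successive generator changes $\gamma$ by at most $2R$. Since $s^{-m}ts^m=tz^{-2m}$,
$$\gamma(\tilde g)-\gamma(g)=m\bigl(\beta'-\beta-2\delta(g)\bigr).$$
The factor multiplying $m$ is odd, and so is not zero. Therefore $m\le2(6D)^2+2(2D)^2=80D^2$. ∎

*Proof of Theorem 5.2.* By Lemmas 5.3 and 5.6, it remains to show that $A_x=^*A_y$ whenever $X_x$ and $X_y$ are quasi-isometric.

Suppose otherwise. By symmetry we may assume $A_y\setminus A_x$ is infinite. For large $n$ in this set we have $KCj_n+K<j_{n+1}/C$, as $j_{n+1}\ge j_n^2$. Lemma 5.8 and (5.3) then give
$$j_n^3\le O_x(Cj_n)\le KC\bigl(j_{n-1}^3+(KCj_n+K)^2\bigr)+K.$$
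The right side is $O(j_n^2)$, since $j_{n-1}^2\le j_n$. This is impossible for large $n$. ∎

**Corollary 5.9.** *On finitely presented groups, quasi-isometry and commensurability of profinite completions are computably reducible to each other.*

*Proof.* Both are complete for $\Sigma^0_2$ equivalence relations. ∎

## 6 Conclusion

Finite presentations of groups now supply classical complete equivalence relations at three levels: isomorphism at $\Sigma^0_1$, by Miller's theorem, isomorphism of profinite completions at $\Pi^0_1$, and quasi-isometry at $\Sigma^0_2$. None of their definitions mentions a machine.

Theorem 4.1 determines the finite quotients of our groups, but we have not shown that those quotients separate elements. The undecidability theorem of [BW2] does hold for residually finite groups, which suggests a question.

**Open Question 6.1.** Does every $\Pi^0_1$ equivalence relation reduce to isomorphism of profinite completions by a reduction whose values all present residually finite groups?
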